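\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal E}
\newcommand{\Mc}{\mathcal M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\nobreak\smallskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1 step.}}

\title[Sign-changing solutions with a strong singularity]
{Sign-changing solutions to a semilinear elliptic problem
with a strong singularity at $u=0$,\\ and minimal surfaces}
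\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem
\[
-\Delta u=F(u)\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega,
\]
with no sign condition on $u$. The function $F$ is odd and has an arbitrary
singularity at $0$, the model being $F(s)=s/|s|^{\gamma+1}$. We prove that the
nodal sets of all limits of solutions to the regularized equations are minimal
surfaces, in the viscosity sense, if and only if
$\int_0^1(\int_s^1F)^{1/2}ds=+\infty$. In the model this is the Lazer--McKenna
range $\gamma\ge3$. In this range minimizers have area-minimizing nodal sets,
and the problem is solvable for every continuous $g$ if and only if
$\partial\Omega$ has positive mean curvature on a dense set. We also prove a
uniqueness theorem. For $1<\gamma<3$ we show that the nodal set of a limit of
minimizers is a $C^{1,\alpha}$ hypersurface outside a set of codimension three.
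\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\head{Position of the problem}

Let $\Omega\subset\R^N$, $N\ge2$, be bounded, open and connected. We consider
\begin{equation}\label{P}
\begin{cases}
-\Delta u=F(u)&\text{in }\Omega,\\
u=g&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $F$ is singular at $0$. The model is
\begin{equation}\label{model}
F(s)=\frac{s}{|s|^{\gamma+1}},\qquad\gamma>0 .
\end{equation}

For $u\ge0$ and $g=0$, D.~Giachetti, P.J.~Mart\'inez-Aparicio and F.~Murat
\cite{GMM} found a notion of solution which exists and is stable however strong
the singularity is, and which is unique when $F$ is nonincreasing. We ask what
remains of this well-posedness when the constraint $u\ge0$ is removed.

The singularity then acts on an unknown interior set, the nodal set
$Z=\{x\in\Omega:u(x)=0\}$. For $\gamma\ge1$ the function $F(u)$ is not
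integrable near a smooth piece of $Z$, and the equation does not say where $Z$
is. Indeed one can cut $\Omega$ along any hypersurface compatible with $g$, and
glue a positive solution on one side to a negative solution on the other. The
question is which nodal sets are selected when $F$ is replaced by smooth
functions $F_n\to F$.

\head{The function $F$}

We assume that $F$ is odd, nonnegative on $(0,+\infty)$, and that
$F(0^+)=+\infty$. As in \cite{GMM}, there is no growth condition and no
monotonicity near $0$. For example $F(s)=(2+\sin\frac1s)e^{1/s}$, $s>0$, is
allowed. The answer depends only on whether
\begin{equation}\label{inf}
\int_0^1\Big(\int_s^1F(t)\,dt\Big)^{1/2}ds=+\infty .
\end{equation}
For \eqref{model} this means $\gamma\ge3$. By a theorem of A.C.~Lazer and
P.J.~McKenna \cite{LM}, it is exactly the range in which the positive solution
in a smooth domain does not belong to $H^1_0(\Omega)$.

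\head{The case of a mild singularity}

For \eqref{model} with $0<\gamma<1$, N.~Soave and S.~Terracini \cite{ST} proved
that limits of regularized solutions are of class $C^{1,\alpha}$, and that their
nodal sets are hypersurfaces outside a set of dimension at most $N-2$. The
condition on $Z$ is then the continuity of $Du$. For $\gamma>1$ the gradient is
unbounded near $Z$ and this condition has no meaning.

\head{Definition of the solution for a strong singularity}

Under \eqref{inf} we say that $u\in C(\overline\Omega)$ is a solution to
\eqref{P} if it takes the datum $g$, solves the equation in
$\Omega\setminus Z$, and if \emph{$Z$ has zero mean curvature} in the viscosity
sense (Definition~\ref{sol}). The last condition involves neither $F$ nor the
values of $u$.

\head{Main results}

Assume \eqref{inf}.
\begin{itemize}
\item Every bounded sequence of solutions to $-\Delta u_n=F_n(u_n)$ has a
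locally uniformly convergent subsequence, and the nodal set of the limit has
zero mean curvature (Theorem~\ref{stab}). No bound on the energy or on the Morse
index is needed.
\item In a smooth domain, \eqref{P} is solvable for every continuous $g$ if and
only if the mean curvature of $\partial\Omega$ is positive on a dense set
(Theorem~\ref{exis}).
\item If the $u_n$ are minimizers, then $Z$ is area-minimizing, hence analytic
when $N\le7$ (Theorem~\ref{area}).
\item The solution is unique when $F$ is nonincreasing on $(0,+\infty)$ and
$\{g=0\}$ spans a suitable minimal graph (Theorem~\ref{uniq}). For instance, in
a disc, if $g$ changes sign and has exactly two zeros, the nodal line is the
straight segment joining them.
\end{itemize}

Condition \eqref{inf} is sharp. When it fails, the boundary datum is attained in
every smooth domain, and nodal sets need not have zero mean curvature
(Theorem~\ref{sharp}). For \eqref{model} with $1<\gamma<3$ we prove that the
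nodal set of a limit of minimizers is of class $C^{1,\alpha}$ outside a closed
set of dimension at most $N-3$. For every $\gamma>1$ the $C^{1,\alpha}$ estimate
is uniform in the regularization (Theorem~\ref{reg}).

\head{Literature}

For positive solutions we refer to \cite{CRT,LM,BO,GMM} and to the survey
\cite{OP}. Much less is known about solutions which change sign. V.~Benci,
A.M.~Micheletti and E.~Shteto \cite{BMS} considered \eqref{model} with
$\gamma>1$ and $g=0$. They obtained a bound for the mountain pass solutions to a
regularized problem, and characterized the sign-changing solutions when $N=1$.
J.~Casado-D\'iaz and F.~Murat \cite{CM} studied right-hand sides which are
nonnegative at $u=0$. They showed that a singularity stronger than $1/|u|$
forces $u\ge0$, and gave one-dimensional sign-changing examples for mild
singularities.

The closest works are in free boundary theory. For $1<\gamma<3$ the energy
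associated with \eqref{model} is the Alt--Phillips functional with a negative
exponent. D.~De~Silva and O.~Savin \cite{DS1,DS2} developed the regularity
theory of its \emph{nonnegative} minimizers, and showed that the perimeter
appears as $\gamma\uparrow3$. Theorem~\ref{reg} is a two-phase counterpart of
their partial regularity theorem. O.~Savin and C.~Zhang \cite{SZ} point out that
the two-phase minimization problem is ill posed for $\gamma\ge3$, and that the
perimeter should then enter the $\Gamma$-limits of the regularized energies.
Theorem~\ref{area} confirms the role of the perimeter for every singularity
satisfying \eqref{inf}, including the borderline one.

The condition on $\partial\Omega$ in Theorem~\ref{exis} is the one found by
P.~Sternberg, G.~Williams and W.P.~Ziemer \cite{SWZ} for functions of least
gradient; see also \cite{JS} for minimal graphs. Here it arises for an equation
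whose principal part is the Laplacian.

\head{Contributions of the present paper}

Several ideas come from the Allen--Cahn equation: Modica's function and
monotonicity formula \cite{Mo,Mo2}, the Modica--Mortola inequality \cite{MM},
barriers made of one-dimensional profiles \cite{ESS}, density estimates
\cite{CC}, and the measure of contact sets \cite{Sa}. In that theory the
transition has a fixed profile and a single length scale. Neither is available
here. For $\gamma=3$, for example, the energy is spread evenly over the dyadic
scales. We therefore prove a local gradient estimate and a density estimate
whose constants depend \emph{only on $N$} (Propositions~\ref{grad}
and~\ref{dens}). We also prove an improvement of flatness which applies whether
or not the energy concentrates on $Z$ (Proposition~\ref{flat}).

Unlike \cite{GMM}, we treat only the Laplacian and functions $F$ independent of
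$x$. We do not claim that every solution in the sense of Definition~\ref{sol} is
a limit of regularized solutions, nor that the bound $N-3$ is optimal. When
$g=0$, Theorem~\ref{stab} applies to mountain pass solutions, but we do not
prove that their limit changes sign.

\section{Assumptions}

Throughout the paper we assume that
\begin{equation}\label{hF}
\begin{cases}
F:\R\setminus\{0\}\to\R\text{ is odd and continuous},\quad
F\ge0\text{ on }(0,+\infty),\\
F(0^+)=+\infty,\qquad\sup_{s\ge1}F(s)<+\infty,
\end{cases}
\end{equation}
and that $F_n$ is any sequence such that
\begin{equation}\label{hFn}
\begin{cases}
F_n\in C^\infty(\R)\text{ is odd},\quad0\le F_n\le F\text{ on }(0,+\infty),\\
F_n\to F\text{ locally uniformly on }(0,+\infty).
\end{cases}
\end{equation}
For the model \eqref{model} the standard choice is
\begin{equation}\label{std}
F_n(s)=s\,(s^2+\eps_n^2)^{-(\gamma+1)/2},\qquad0<\eps_n\to0 .
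\end{equation}
Condition \eqref{inf} is assumed only where it is stated.

\subsection{Notation}

We write $x=(x',x_N)$. The balls of $\R^N$ and $\R^{N-1}$ are $B_r$ and $B'_r$,
and $P$ is the perimeter. We set $\Mc f=\dv\big(Df/\sqrt{1+|Df|^2}\big)$. If
$\Omega$ is smooth and is locally the set $\{x_N>f_0(x')\}$, the mean curvature
of $\partial\Omega$ is $H=\Mc f_0$. It is positive for a ball.

Given $M>1$, we set
\[
W_n(s)=\int_{|s|}^MF_n,\qquad\sigma_n=\int_{-M}^M\sqrt{2W_n},\qquad
\En_n(u;A)=\int_A\Big(\frac12|Du|^2+W_n(u)\Big).
\]
Thus $W_n'=-F_n$. If \eqref{inf} holds, then $\int_0^1F=+\infty$, and by Fatou's
lemma
\begin{equation}\label{sig}
\int_0^\delta\sqrt{W_n-W_n(\delta)}\to+\infty\quad\forall\delta\in(0,M];
\qquad\text{in particular }\sigma_n\to+\infty .
\end{equation}
If \eqref{inf} fails, then $\sigma_n$ is bounded.

\subsection{A change of unknown}\label{change}

Let $W$ be smooth, positive and even, with $sW'(s)\le0$. Let $U$ solve
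$U'=\sqrt{2W(U)}$, $U(0)=0$, and set
\[
\omega=(U')^2,\qquad\beta=-\frac{\omega'}{2\omega},\qquad m(t)=\int_0^t\omega .
\]
Then $\omega$ is even and nonincreasing in $|t|$, and $t\beta(t)\ge0$. If
$u=U(v)$, then $\frac12|Du|^2+W(u)=\frac12\omega(v)(|Dv|^2+1)$, and the equation
$\Delta u=W'(u)$ becomes
\begin{equation}\label{eqv}
\Delta v=\beta(v)\,(|Dv|^2-1).
\end{equation}

\section{Definition of a solution to problem \eqref{P}}

\subsection{Minimal sets}

The following notion is a form of the one studied by B.~White \cite{Wh}.

\begin{definition}\label{minset}
A relatively closed set $Z\subset\Omega$ is \emph{minimal} if
$\dv(D\phi/|D\phi|)(x_0)\le0$ whenever $x_0\in Z$, $\phi$ is smooth near $x_0$,
$D\phi(x_0)\ne0$, and $\phi|_Z$ has a local maximum at $x_0$.
\end{definition}

A smooth hypersurface is minimal in this sense if and only if its mean curvature
vanishes. Moreover every minimal set satisfies
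\begin{equation}\label{hull}
\overline Z\subset\conv(\overline Z\cap\partial\Omega).
\end{equation}
Otherwise some closed ball with centre $y$ contains
$\overline Z\cap\partial\Omega$ but not $\overline Z$, and $\phi=|x-y|$
contradicts the definition. In particular no nonempty compact subset of $\Omega$
is minimal.

\subsection{Solutions and approximating sequences}

\begin{definition}\label{sol}
Assume \eqref{inf} and let $g\in C(\partial\Omega)$. We say that $u$ is a
\emph{solution} to \eqref{P} if
\begin{enumerate}
\item[i)] $u\in C(\overline\Omega)$ and $u=g$ on $\partial\Omega$;
\item[ii)] $-\Delta u=F(u)$ in $\mathcal D'(\Omega\setminus Z)$, where
$Z=\{x\in\Omega:u(x)=0\}$;
\item[iii)] $Z$ is minimal.
\end{enumerate}
\end{definition}

\begin{definition}\label{approx}
An \emph{approximating sequence} is a sequence $u_n\in C^\infty(\Omega)$,
bounded in $L^\infty(\Omega)$, with $-\Delta u_n=F_n(u_n)$. We then fix $M>1$
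with $M>\sup_n\|u_n\|_\infty$. The sequence has \emph{datum} $g$ if
$u_n\in C(\overline\Omega)$ and $u_n\to g$ uniformly on $\partial\Omega$. It is
\emph{minimizing} if each $u_n$ minimizes $\En_n$ with respect to compactly
supported Lipschitz perturbations.
\end{definition}

\begin{remark}\label{exapp}
If $\Omega$ is smooth, every $g\in C(\partial\Omega)$ is the datum of a
minimizing approximating sequence. Take smooth $g_n\to g$ and minimize
$\En_n(\cdot\,;\Omega)$ with boundary value $g_n$. This is possible because
$F_n$ is bounded. The uniform bound follows from the maximum principle in
$\{|u_n|>1\}$, where $|\Delta u_n|\le\sup_{s\ge1}F$.
\end{remark}

\begin{remark}[Formal derivation of iii)]
Suppose that near $Z$ the function $u_n$ is close to $U_n(d)$, where $d$ is the
signed distance to $Z$. Then $U_n''+U_n'\Delta d+F_n(U_n)\approx0$. Multiply by
$U_n'$ and integrate across $Z$. The contribution of $F_n$ is bounded because
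$F_n$ is odd, while $\int(U_n')^2\approx\sigma_n$. Hence
$\sigma_n\Delta d=O(1)$ on $Z$, and the mean curvature tends to $0$ if
$\sigma_n\to+\infty$. This computation is not used in the proofs.
\end{remark}

\section{Statements of the stability, existence, uniqueness and regularity
results}

\begin{theorem}[Stability]\label{stab}
Every approximating sequence has a subsequence which converges locally uniformly
in $\Omega$. Its limit $u$ satisfies {\rm ii)} of Definition~\ref{sol}. If
\eqref{inf} holds, then the nodal set of $u$ is minimal.
\end{theorem}

\begin{theorem}[Existence]\label{exis}
Assume \eqref{inf} and let $\Omega$ be smooth. The following are equivalent.
\begin{enumerate}
\item[(a)] $H>0$ on a dense subset of $\partial\Omega$.
\item[(b)] For every $g\in C(\partial\Omega)$, every approximating sequence with
datum $g$ has a subsequence which converges uniformly in $\overline\Omega$.
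\item[(c)] For every $g\in C(\partial\Omega)$, problem \eqref{P} has a solution.
\end{enumerate}
\end{theorem}

\begin{theorem}[Least area]\label{area}
Assume \eqref{inf}, and let $u$ be the locally uniform limit of a minimizing
approximating sequence. Then $\{u>0\}$ minimizes the perimeter with respect to
compact perturbations in $\Omega$, and
\[
Z=\Omega\cap\partial\{u>0\}=\Omega\cap\partial\{u<0\}.
\]
The set $Z$ is an analytic minimal hypersurface outside a relatively closed set
of Hausdorff dimension at most $N-8$, which is empty if $N\le7$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{uniq}
Assume \eqref{inf} and that $F$ is nonincreasing on $(0,+\infty)$. Let
$\Omega'\subset\R^{N-1}$ be bounded, open and strictly convex, and let
$f\in C(\overline{\Omega'})\cap C^\infty(\Omega')$ satisfy $\Mc f=0$. Suppose
that the graph $S$ of $f$ over $\Omega'$ lies in $\Omega$ and divides it into
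two components, that $g$ changes sign, and that
$\{g=0\}=\overline S\setminus S$. Then \eqref{P} has at most one solution, and
its nodal set is $S$.
\end{theorem}

\begin{remark}
If in addition $\Omega$ is smooth and (a) holds, then \emph{every} approximating
sequence with datum $g$ converges uniformly to this solution, whatever the $F_n$
are. This applies when $\Omega$ is a small ball centred on a smooth minimal
hypersurface and $g$ is the signed distance to it. So, for such $F$, a smooth
hypersurface is locally the nodal set of a limit of regularized solutions if and
only if it is minimal.
\end{remark}

\begin{theorem}[Sharpness]\label{sharp}
If \eqref{inf} fails, then {\rm(b)} holds in every smooth $\Omega$. Moreover
there is a minimizing approximating sequence in an annulus whose limit has a
nonempty compact nodal set, which therefore is not minimal.
\end{theorem}

\begin{theorem}[Regularity]\label{reg}
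Let $F$ and $F_n$ be given by \eqref{model} and \eqref{std}, with $\gamma>1$.
Let $u$ be the locally uniform limit of a minimizing approximating sequence
$u_n$. Then $u\in C^{0,2/(\gamma+1)}_{\rm loc}(\Omega)$, and there is a
relatively closed set $\Sigma\subset Z$ with the following properties.
\begin{enumerate}
\item[i)] The Hausdorff dimension of $\Sigma$ is at most $N-3$ if $\gamma<3$,
and at most $N-8$ if $\gamma\ge3$. When this number is negative, $\Sigma$ is
empty.
\item[ii)] Each point of $Z\setminus\Sigma$ has a neighbourhood in which $Z$,
and $\{u_n=0\}$ for large $n$, are graphs bounded in $C^{1,\alpha}$
independently of $n$, where $\alpha=\frac{\gamma-1}{2(\gamma+1)}$. These graphs
converge to $Z$ in $C^1$, and $u$ changes sign across $Z$.
\end{enumerate}
\end{theorem}

\section{A priori estimates}

In this section $c_N$ and $C_N$ are positive constants which depend only on $N$.

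\subsection{A priori estimate of the gradient}

\begin{proposition}\label{grad}
Let $W\in C^\infty([-M,M])$ satisfy $W\ge0$ and $sW'(s)\le0$. If
$\Delta u=W'(u)$ and $|u|\le M$ in $B_R(x_0)$, then
\[
|Du(x_0)|^2\le2W(u(x_0))+C_NM^2R^{-2}.
\]
\end{proposition}

\begin{proof}
By scaling we may assume that $x_0=0$, that $M=1$, and that $u$ is smooth in
$\overline B_1$. Set
\[
p=\tfrac12|Du|^2-W(u),\qquad\rho=1-|x|^2,\qquad K(s)=3-|s|-s^2 .
\]
We have $1\le K\le3$. For $s\ne0$ we have $1\le|K'|\le3$, $K''=-2$ and
$W'K'\ge|W'|$.

Suppose that $\rho^2p/K(u)$ has a positive maximum at $\bar x\in B_1$. Then
$q=|Du(\bar x)|>0$. Moreover $u(\bar x)\ne0$, since otherwise $\rho^2p/K(u)$
would have a convex corner at $\bar x$ in the direction of $Du$. Hence, at
$\bar x$,
\begin{equation}\label{max}
\xi:=\frac{Dp}p=\frac{K'}KDu-\frac{2D\rho}\rho,\qquad
0\ge\frac{\Delta p}p-|\xi|^2+2\Delta\log\rho-(\log K)''q^2-\frac{K'}KW'.
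\end{equation}
The equation gives $Dp=D^2u\,Du-W'Du$ and $\Delta p=|D^2u|^2-(W')^2$. Since
$|D^2u|\ge|Dp+W'Du|/q$, we get $\Delta p\ge2W'Du\cdot Dp/q^2$. Therefore
\[
\frac{\Delta p}p\ge2\frac{K'}KW'-\frac{8|W'|}{\rho q}.
\]
We also have
\[
|\xi|^2\le\frac{K'^2}{K^2}q^2+\frac{24q}\rho+\frac{16}{\rho^2},\qquad
-(\log K)''=\frac{K'^2}{K^2}+\frac2K,\qquad
\Delta\log\rho\ge-\frac{2N+4}{\rho^2}.
\]
Inserting these in \eqref{max}, we obtain
\[
0\ge|W'|\Big(\frac13-\frac8{\rho q}\Big)+\frac23q^2-\frac{24q}\rho
-\frac{4N+24}{\rho^2}.
\]
Hence $\rho(\bar x)q\le C_N$, and $p(0)\le\frac32\rho(\bar x)^2q^2\le C_N$.
\end{proof}

\subsection{Lower estimate of the energy near a zero}

\begin{proposition}\label{dens}
Let $W$ be as in Proposition~\ref{grad}, and even. If $\Delta u=W'(u)$ and
$|u|\le M$ in $B_{2R}(x_0)$, and if $u(x_0)=0$, then
\[
\int_{B_R(x_0)}\Big(\frac12|Du|^2+W(u)\Big)\ge
c_NR^{N-1}\int_{-M}^M\sqrt{2W}-C_NM^2R^{N-2}.
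\]
\end{proposition}

\begin{proof}
\step{First} Let $x_0=0$. We add $C_NM^2R^{-2}$ to $W$, with $C_N\ge1$, so that
$|Du|^2\le2W(u)$ in $B_R$ by Proposition~\ref{grad}. We use the notation of
Subsection~\ref{change}. The function $U$ reaches $M$ at some $T\le R$, and we
extend $\omega$ by $\omega(T)$ beyond $T$. Thus $m(R)\ge\int_0^M\sqrt{2W}$.

In $B_R$ we have $|Dv|\le1$. Hence $w=|v|$ satisfies $w\le|x|$, and by
\eqref{eqv} it is superharmonic in $\{w>0\}$. Set
\[
\Theta(r)=r^{1-N}\int_{B_r}\tfrac12\omega(w)(1+|Dw|^2).
\]
It suffices to prove $\Theta(R)\ge c_Nm(R)$. The Pohozaev identity gives
\begin{equation}\label{mono}
\Theta'(r)\ge r^{-N}\int_{B_r}\tfrac12\omega(w)(1-|Dw|^2)\ge0 .
\end{equation}
Let $A_r=B_r\cap\{|Dw|<\frac12\}$, and call $r\in(0,R]$ \emph{good} if
$|A_r|\le\frac14|B_{r/6}|$. If $r$ is not good, then \eqref{mono} gives
$\Theta'(r)\ge c_N\omega(r)$.

\step{Second} Let $r$ be good, and set
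\[
\vartheta(t)=m(t)-\frac{m(r)}rt,\qquad\xi=\Big(\frac r2-w-\frac{|x|}2\Big)^+ .
\]
Since $m$ is concave on $[0,r]$, we have $0\le\vartheta\le m(r)$ there. The
function $\vartheta(w)\xi$ is nonnegative and Lipschitz, and it vanishes on
$\{w=0\}$ and on $\partial B_r$. So $\int Dw\cdot D(\vartheta(w)\xi)\ge0$, which
gives
\[
\int_{B_r}\omega(w)|Dw|^2\xi\ge\frac{m(r)}r\int_{B_r}|Dw|^2\xi
+\int_{\{\xi>0\}}\vartheta(w)\Big(|Dw|^2-\frac12|Dw|\Big).
\]
On $B_{r/6}$ we have $\xi\ge r/4$. The last bracket is nonnegative outside
$A_r$, and is at least $-1/16$ everywhere. The right-hand side is therefore at
least $\frac1{16}m(r)(|B_{r/6}|-2|A_r|)$. Since $\xi\le r/2$, we obtain
$\Theta(r)\ge c_Nm(r)$.

Let $r_0$ be the supremum of the good radii, with $r_0=0$ if there are none.
Then $\Theta(R)\ge c_Nm(r_0)+c_N\int_{r_0}^R\omega=c_Nm(R)$.
\end{proof}

\subsection{Lower estimate below a strictly mean convex graph}

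\begin{proposition}\label{barr}
Assume \eqref{inf}. Let $f\in C_c^\infty(\R^{N-1})$ satisfy $\Mc f>0$ on
$\overline{B'_\rho}$, and let $O\subset\Omega\cap(B'_\rho\times\R)$ be open. Let
$u_n$ be an approximating sequence, continuous in $\overline O$. Suppose that
for some $\theta>0$ and all large $n$
\[
u_n\ge\theta\quad\text{on }\partial O\cap\{x_N\le f(x')+\theta\}.
\]
Then there is $\delta>0$ such that $u_n\ge\delta$ in $O\cap\{x_N\le f(x')\}$ for
all large $n$.
\end{proposition}

\begin{proof}
Let $d$ be the signed distance to the graph of $f$, positive below it. On the
graph $\Delta d=\Mc f$. So there are $\ell,\kappa>0$ such that $d$ is smooth and
$\Delta d>\kappa$ in $\{|x'|\le\rho,\ |d|\le\ell\}$, and such that
$\{d\ge-\ell\}\subset\{x_N\le f+\theta\}$. Fix $0<\delta<\min(\theta,1)$ with
$3\sqrt\delta<\ell$ and $F\ge2$ on $(0,\delta]$.

\step{First} We build a profile. For $-M\le s\le\delta$ set
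\[
V_n(s)=W_n(s)-W_n(\delta),\qquad
e_n(s)=V_n(s)+\kappa\int_s^\delta\sqrt{2V_n^+}.
\]
For large $n$ we have $F_n\ge1$ on $[\delta/2,\delta]$, and hence
$e_n(s)\ge(\delta-s)/2$ on $[0,\delta]$. On $[-M,0]$ we have
$V_n\ge-\int_\delta^MF$, so that $e_n\to+\infty$ uniformly there by \eqref{sig}.
Thus, for large $n$,
\[
\ell_n:=\int_{-M}^\delta\frac{ds}{\sqrt{2e_n}}\le3\sqrt\delta<\ell .
\]
Define $U_n$ on $[-\ell_n,0]$ by $\int_{U_n(t)}^\delta(2e_n)^{-1/2}=-t$. Extend
it by $-M$ on the left and by $\delta$ on the right. It is $C^1$ on
$(-\ell_n,+\infty)$. On $(-\ell_n,0)$ it satisfies $U_n'>0$ and
\begin{equation}\label{wave}
U_n''=-F_n(U_n)-\kappa\sqrt{2V_n^+(U_n)}\ge-F_n(U_n)-\kappa U_n'.
\end{equation}

\step{Second} For $\tau\ge0$ let $\psi_\tau(x)=U_n(d(x+\tau e_N))$. On
$\partial O$ we have $\psi_\tau<u_n$, since at each point either $\psi_\tau=-M$
or $u_n\ge\theta$. For large $\tau$ we have $\psi_\tau=-M<u_n$ in $\overline O$.
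If the inequality $\psi_0<u_n$ fails somewhere in $O$, then some $\psi_\tau$
touches $u_n$ from below at a point $x\in O$. Let $t=d(x+\tau e_N)$. Then
$t>-\ell_n$.

If $t<0$, then \eqref{wave} gives
$\Delta u_n(x)\ge\Delta\psi_\tau(x)>-F_n(u_n(x))$, a contradiction. If $t\ge0$,
then $u_n(x)=\delta$ and $Du_n(x)=0$. Moreover $u_n\ge\delta$ near $x$ on one
side of a smooth hypersurface through $x$. Hence $D^2u_n(x)\ge0$, which
contradicts $\Delta u_n(x)=-F_n(\delta)<0$. Therefore $u_n>\psi_0$ in $O$, and
$\psi_0=\delta$ on $\{x_N\le f\}$.
\end{proof}

\subsection{Upper estimate of the energy of minimizers}

\begin{proposition}\label{upper}
Let $u_n$ be minimizing, and let $G\Subset\Omega$ be smooth and open. For
$J\ge J_0(G,M)$ there are Lipschitz functions $\psi_n$ with values in $[-M,M]$,
equal to $-M$ outside $G$ and to $M$ on
$\{x\in G:\dist(x,\partial G)\ge2M/\sqrt J\}$, such that
\[
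\En_n(\min(u_n,\psi_n);\Omega)\le
(\sigma_n+2M\sqrt J)\Big(P(G)+\frac{C(G,M)}{\sqrt J}\Big).
\]
\end{proposition}

\begin{proof}
Let $\Theta_n'=\sqrt{2W_n(\Theta_n)+J}$, $\Theta_n(0)=-M$, and stop $\Theta_n$
when it reaches $M$. This happens no later than $2M/\sqrt J$. Set
$\psi_n=\Theta_n(\dist(\cdot,\R^N\setminus G))$. We have
\[
\int\Big(\frac12\Theta_n'^2+W_n(\Theta_n)\Big)dt\le\int_{-M}^M\sqrt{2W_n+J}
\le\sigma_n+2M\sqrt J .
\]
By the coarea formula, $\En_n(\psi_n;\Omega)$ satisfies the stated bound. In $G$
the energies of $\max(u_n,\psi_n)$ and $\min(u_n,\psi_n)$ have the same sum as
those of $u_n$ and $\psi_n$. Since $\max(u_n,\psi_n)$ is a competitor for $u_n$,
we get $\En_n(\min(u_n,\psi_n);\Omega)\le\En_n(\psi_n;\Omega)$.
\end{proof}

\section{Proofs of the stability and existence results}

\subsection{Proof of the Stability Theorem~\ref{stab}}

\step{First} Let $B\Subset\Omega$ be a ball. By Proposition~\ref{grad} we have
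$|Du_n|^2\le2W_n(u_n)+J$ in $B$, with $J>0$ independent of $n$. Hence $G_n(u_n)$
is $1$-Lipschitz in $B$, where $G_n(s)=\int_0^s(2W_n+J)^{-1/2}$. By dominated
convergence, $G_n$ converges uniformly on $[-M,M]$ to a continuous and strictly
increasing function. So a subsequence of $u_n$ converges locally uniformly. The
equation passes to the limit in $\{u\ne0\}$ by \eqref{hFn}.

\step{Second} Assume \eqref{inf}, and suppose that Definition~\ref{minset} fails
at $0\in Z$ for some $\phi$. Subtracting $|x|^4$, we make the maximum strict.
Choose coordinates with $D\phi(0)=-|D\phi(0)|e_N$, and let
$O=B'_\rho\times(-\rho,\rho)$ with $\rho$ small. In $\overline O$ we have
$\{\phi\ge\phi(0)\}=\{x_N\le f(x')\}$, where $f(0)=0$, $|f|<\rho/2$ and
$\Mc f>0$ on $\overline{B'_\rho}$.

The set $(\overline O\cap\{x_N\le f\})\setminus\{0\}$ is connected and does not
meet $Z$. Replacing $u_n$ by $-u_n$ if necessary, we may assume that $u>0$
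there. By compactness, $u\ge2\theta$ on $\partial O\cap\{x_N\le f+\theta\}$ for
some $\theta>0$. Proposition~\ref{barr} gives $u_n(0)\ge\delta$ for large $n$,
which contradicts $u(0)=0$. \qed

\subsection{Proof of (a)$\Rightarrow$(b)$\Rightarrow$(c) in the Existence
Theorem~\ref{exis}}\label{proofexis}

The implication (b)$\Rightarrow$(c) follows from Remark~\ref{exapp} and
Theorem~\ref{stab}. By Theorem~\ref{stab} again, (b) follows if we prove that
\begin{equation}\label{bdry}
u_n(x_n)\to g(x_0)\quad\text{whenever }
\overline\Omega\ni x_n\to x_0\in\partial\Omega .
\end{equation}

\step{First} This step uses neither \eqref{inf} nor (a). Let $g(x_0)=0$ and
$\delta>0$. Let $z\in C(\overline\Omega)$ solve $-\Delta z=\sup_{s\ge\delta}F$
with $z=|g|$ on $\partial\Omega$. For large $n$ the maximum principle in
$\{|u_n|>\delta\}$ gives $|u_n|\le\delta+z$. This proves \eqref{bdry} at $x_0$.

By symmetry it remains to consider the case $g(x_0)>0$. It is enough to prove
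that
\begin{equation}\label{pos}
u_n\ge\delta>0\ \text{ in a fixed neighbourhood of $x_0$ in $\Omega$, for
large }n .
\end{equation}
Indeed $\Delta u_n$ is then bounded in this neighbourhood, and the usual
barriers for the Laplacian give \eqref{bdry}.

\step{Second} Assume (a), so that $H\ge0$ everywhere. Let $x_0=0$, and write
$\Omega$ near $0$ as $\{x_N>f_0(x')\}$ with $Df_0(0)=0$. Take $\rho$ so small
that $O=\{|x'|<\rho,\ f_0<x_N<\rho\}\subset\Omega$, that $|f_0|<\rho/2$, and
that $g>0$ on the graph of $f_0$ over $\overline{B'_\rho}$.

Let $L$ be the linearization of $\Mc$ at $f_0$. It is uniformly elliptic and has
no zeroth order term. By (a) there is $\chi\in C_c^\infty(B'_\rho)$, with
$\chi\ge0$ and $\chi\not\equiv0$, supported in $\{\Mc f_0>0\}$. For $\mu\ge0$
solve
\[
L\varphi=\mu-\chi\ \text{ in }B'_\rho,\qquad
\varphi=-\mu\ \text{ on }\partial B'_\rho .
\]
For $\mu=0$ the strong maximum principle gives $\varphi(0)>0$. Fix $\mu>0$ so
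small that this is still true. For small $\tau>0$, the function
$f=f_0+\tau\varphi$ satisfies
\[
\Mc f=\Mc f_0+\tau(\mu-\chi)+O(\tau^2)>0\ \text{ on }\overline{B'_\rho},\qquad
f<f_0\ \text{ on }\partial B'_\rho,\qquad f(0)>0 .
\]
For small $\theta$, the set $\partial O\cap\{x_N\le f+\theta\}$ lies in the part
of $\partial\Omega$ where $g\ge2\theta$. Proposition~\ref{barr} gives
\eqref{pos}. \qed

The implication (c)$\Rightarrow$(a) is proved in Section~\ref{seccomp}.

\subsection{Proof of the Sharpness Theorem~\ref{sharp}}

Here $\sigma_n$ is bounded. By the first step of Subsection~\ref{proofexis}, it
suffices to prove \eqref{pos} when $g(x_0)=3\theta>0$. Take a ball with
$\overline{B_\rho(y)}\cap\overline\Omega=\{x_0\}$, and let $d=\rho-|x-y|$. In
$\Omega$ we have $d<0$ and $\Delta d>-\kappa$, where $\kappa=N/\rho$. For
$|s|\le M$ set
\[
\bar p_n=\sqrt{2W_n}+2\sqrt J,\qquad
e_n(s)=W_n(s)+J+\kappa\int_{-M}^s\bar p_n .
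\]
Fix $J$ so large that $\kappa(\sigma_n+4M\sqrt J)\le J$ for all $n$, and that
$g>\frac52\theta$ on $\partial\Omega\cap\{d\ge-2M/\sqrt{2J}\}$. Then
$\sqrt{2e_n}\le\bar p_n$.

Let $U_n'=\sqrt{2e_n(U_n)}$ for $t\le0$, with $U_n(0)=2\theta$. This function
reaches $-M$ at some $t\ge-2M/\sqrt{2J}$, and we extend it by $-M$. Where
$\psi_\tau=U_n(d-\tau)>-M$, we have
\[
\Delta\psi_\tau=-F_n(\psi_\tau)+\kappa\bar p_n(\psi_\tau)+U_n'\Delta d
>-F_n(\psi_\tau).
\]
For large $n$ we also have $\psi_\tau<u_n$ on $\partial\Omega$ for all
$\tau\ge0$. Decreasing $\tau$ from $+\infty$ to $0$, as in
Proposition~\ref{barr}, we get $u_n\ge U_n(d)$. Since $U_n'$ is bounded
independently of $n$ where $U_n\ge\theta$, this proves \eqref{pos}.

Finally take $\Omega=B_2\setminus\overline B_1$, with $g=1$ on $\partial B_1$
and $g=-1$ on $\partial B_2$. By (b), a subsequence of the minimizers of
Remark~\ref{exapp} converges uniformly in $\overline\Omega$. The nodal set of
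the limit is nonempty and compact. \qed

\subsection{Proof of the Least Area Theorem~\ref{area}}

\step{First} Let $\Phi_n(s)=\sigma_n^{-1}\int_{-M}^s\sqrt{2W_n}$. By
\eqref{sig}, $\Phi_n(s)\to1$ for $s>0$ and $\Phi_n(s)\to0$ for $s<0$. For every
Lipschitz function $w$ with values in $[-M,M]$ we have
\begin{equation}\label{MM}
\En_n(w;A)\ge\sigma_n\int_A|D\Phi_n(w)| .
\end{equation}
Proposition~\ref{upper} with $J=\sigma_n$ gives
\begin{equation}\label{star}
\En_n(\min(u_n,\psi_n);\Omega)\le\sigma_n\big(P(G)+o(1)\big).
\end{equation}
In particular $\En_n(u_n;A)=O(\sigma_n)$ for every $A\Subset\Omega$. Hence a
subsequence of $\Phi_n(u_n)$ converges in $L^1_{\rm loc}(\Omega)$.

Where $\eta\le\Phi_n(u_n)\le1-\eta$, we have
$\eta\sigma_n\le\int_{|u_n|}^M\sqrt{2W_n}\le M\sqrt{2W_n(u_n)}$. This set
therefore has locally measure $O(1/\sigma_n)$, and the limit is a characteristic
function $1_E$. Up to null sets, $E$ contains $\{u>0\}$ and does not meet
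$\{u<0\}$.

\step{Second} We have $\Phi_n(\min(u_n,\psi_n))\to1_{E\cap G}$. By \eqref{MM},
\eqref{star} and lower semicontinuity, $P(E\cap G)\le P(G)$. By approximation
this holds for every set $G\Subset\Omega$ of finite perimeter.

Let $E'\triangle E\Subset A\Subset\Omega$, with $A$ smooth and open. Taking
$G=(E\cup E')\cap A$ and cancelling the common contribution of $\partial A$, we
get $P(E;A)\le P(E\cup E';A)$. The same argument for $-u_n$ gives
$P(E;A)\le P(E\cap E';A)$. Since
$P(E\cup E';A)+P(E\cap E';A)\le P(E;A)+P(E';A)$, we obtain $P(E;A)\le P(E';A)$.

Thus $E$ minimizes the perimeter. By the theorems of De~Giorgi, Simons and
Federer \cite{Gi}, the support $S$ of $|D1_E|$ in $\Omega$ is an analytic
minimal hypersurface outside a relatively closed set of dimension at most $N-8$.
Clearly $S\subset Z$. It remains to show that $u(x_0)>0$ when $1_E=1$ a.e.\ in a
ball $B=B_{4R}(x_0)\Subset\Omega$. The case $1_E=0$ is symmetric.

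\step{Third} Take $G=B$. By \eqref{MM} and lower semicontinuity, the energy of
$\min(u_n,\psi_n)$ outside $\overline{B_{3R}(x_0)}$ is at least
$\sigma_n(P(B)-o(1))$. Hence \eqref{star} gives
$\En_n(u_n;B_{3R}(x_0))=o(\sigma_n)$. By Proposition~\ref{dens}, $u_n$ has no
zero in $B_R(x_0)$ for large $n$. Since $\Phi_n(u_n)\to1$, it is positive there.
So $u$ is nonnegative and superharmonic in $B_R(x_0)$, and either $u>0$ or
$u\equiv0$ in this ball.

Suppose that $u\equiv0$. Take $\zeta\in C_c^\infty(B_R(x_0))$ with
$0\le\zeta\le\frac12$ and $\zeta=\frac12$ on $B_{R/2}(x_0)$. Comparing $u_n$
with $u_n+\zeta$ gives
\[
0\le-\int u_n\Delta\zeta+\frac12\int|D\zeta|^2
+\int\big(W_n(u_n+\zeta)-W_n(u_n)\big).
\]
The first two terms are bounded. The last integrand is nonpositive, and it tends
uniformly to $-\infty$ on $B_{R/2}(x_0)$ because $\int_0^1F=+\infty$. This is a
contradiction. \qed

\section{Comparison Principle and proofs of uniqueness and nonexistence}
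\label{seccomp}

\begin{proposition}[Comparison Principle]\label{comp}
Let $\Omega'\subset\R^{N-1}$ be bounded, open and strictly convex. Let
$f\in C(\overline{\Omega'})\cap C^\infty(\Omega')$ satisfy $\Mc f\le0$, and let
$\Gamma$ be its graph over $\partial\Omega'$. If $Z\subset\Omega$ is minimal and
$\overline Z\cap\partial\Omega\subset\Gamma$, then
$Z\subset\conv\Gamma\cap\{x_N\le f(x')\}$.
\end{proposition}

\begin{proof}
By \eqref{hull} we have $\overline Z\subset\conv\Gamma$. By strict convexity,
the points of $\overline Z\setminus\Gamma$ lie over $\Omega'$. Suppose that
$2\mu=\max_{\overline Z}(x_N-f)>0$. The compact set
$A=\overline Z\cap\{x_N-f\ge\mu\}$ is contained in $\Omega$, and it projects
onto a compact set $A'\subset\Omega'$.

For large $k$, the linearization of $\Mc$ at $f$, applied to $e^{kx_1}$, is
positive on $A'$. Hence $f_\tau=f-\tau e^{kx_1}$ satisfies $\Mc f_\tau<0$ on
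$A'$ for small $\tau>0$. For small $\tau$, the function $\phi=x_N-f_\tau$
attains its maximum over $\overline Z$ at a point of $A$. There
$\dv(D\phi/|D\phi|)=-\Mc f_\tau>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Uniqueness Theorem~\ref{uniq}]
Let $u$ be a solution. Proposition~\ref{comp} and its reflection in $x_N$ give
$Z\subset S$. So $u$ has a constant sign in each component of
$\Omega\setminus S$. Since $g$ changes sign, the two signs are opposite and are
determined by $g$. The connected graph $S$ lies in the boundary of both
components, so that $Z=S$. If $u_1$ and $u_2$ are two solutions, they agree on
the boundary of each component, and $u_1-u_2$ is subharmonic where it is
positive. Hence $u_1\le u_2$, and by symmetry $u_1=u_2$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}$\Rightarrow${\rm(a)} in Theorem~\ref{exis}]
If (a) fails, then $H\le0$ on an open piece of $\partial\Omega$. In suitable
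coordinates, $\Omega$ coincides in $B'_{2\rho}\times(-\rho,\rho)$ with
$\{x_N>f_0\}$, where $|f_0|<\rho$ and $\Mc f_0\le0$. Choose $g$ positive on the
graph of $f_0$ over $B'_\rho$, zero on its boundary $\Gamma$, and negative on
the rest of $\partial\Omega$. If $u$ were a solution, Proposition~\ref{comp}
would give $Z\subset\conv\Gamma\cap\{x_N\le f_0\}$. This set does not meet
$\Omega$, so $Z=\emptyset$. But $u$ changes sign and $\Omega$ is connected.
\end{proof}

\section{Proof of the Regularity Theorem~\ref{reg}}

Let $\gamma>1$, and set
\[
a=\frac2{\gamma+1},\qquad c=1-a,\qquad\alpha=\frac c2,\qquad
W^\eps(s)=\frac{(s^2+\eps^2)^{(1-\gamma)/2}}{\gamma-1}.
\]
Note that $2c<1$ if and only if $\gamma<3$. Let $U_\eps$, $\omega_\eps$,
$\beta_\eps$ be associated with $W^\eps$ as in Subsection~\ref{change}. For
$\eps=0$ we have $U_0(t)=b\,t|t|^{a-1}$ for some $b>0$,
$\omega_0=a^2b^2|t|^{-2c}$ and $\beta_0=c/t$. As $\eps\to0$, the functions
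$U_\eps$, $U_\eps^{-1}$ and $1/\omega_\eps$ converge locally uniformly in $\R$,
and $\beta_\eps$ converges locally uniformly in $\R\setminus\{0\}$. Moreover
$\int_{-1}^1\omega_\eps\to\int_{-1}^1\omega_0\in(0,+\infty]$, because
$\int_0^1\omega_\eps=\int_0^{U_\eps(1)}\sqrt{2W^\eps}$.

For $\eps>0$, we call $v$ an \emph{$\eps$-minimizer} if it is smooth and
minimizes $\int\omega_\eps(v)(|Dv|^2+1)$ with respect to compactly supported
Lipschitz perturbations. Thus $U_{\eps_n}^{-1}(u_n)$ is an $\eps_n$-minimizer.
If $v$ is an $\eps$-minimizer, then $v(x_0+rx)/r$ is an
$\eps r^{-a}$-minimizer. If $\eps\le1$ and $|v|\le L$ in $B_R(x)$, then
Proposition~\ref{grad} gives
\begin{equation}\label{lip}
|Dv(x)|^2\le1+\frac{C}{\omega_\eps(v(x))}\le C',
\end{equation}
where $C$ and $C'$ depend only on $N,\gamma,L,R$.

\subsection{Improvement of flatness}

\begin{proposition}\label{flat}
There are $\eta\in(0,\frac1{16})$, $\theta_0>0$ and $\eps_0\in(0,\eta)$,
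depending only on $N$ and $\gamma$, with the following property. Let $v$ be an
$\eps$-minimizer in $B_8$, with $\eps\le\eps_0$ and $v(0)=0$. Suppose that
$|v-x\cdot e|\le\theta\le\theta_0$ in $B_8$ for a unit vector $e$. Then
$|v-x\cdot e'|\le\theta\eta^{1+\alpha}$ in $B_{8\eta}$ for a unit vector $e'$.
\end{proposition}

We linearize the heights of the level sets in an integral norm, in the spirit of
\cite{Wa}. We then obtain uniform convergence by measuring a contact set, in the
spirit of \cite{Sa}. The linear operator which appears is that of
\cite{DS1,DS2}.

\begin{proof}
The number $\eta$ is chosen in the last step. Suppose that the statement fails
for sequences $v_k$, $\eps_k\to0$, $\theta_k\to0$, with $e=e_N$. We often omit
the index $k$, and we pass to subsequences freely. We multiply
$\omega=\omega_{\eps_k}$ by a constant so that $\int_{-1}^1\omega=1$. Set
\[
w_k=\frac{x_N-v}\theta,\qquad z=Dw_k .
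\]
Then $|w_k|\le1$, and $\theta|z|\le C$ in $B_7$ by \eqref{lip}.

\step{First} We prove an energy estimate. Since $\omega(v)\partial_Nv$ is a
divergence, $v$ also minimizes $\int\omega(v)|Dv-e_N|^2$. Let
$\psi=x_N+\theta\zeta$, where $\zeta$ is smooth, equal to $2$ in $B_4$ and to
$-2$ outside $B_6$. Comparing $v$ with $\max(v,\psi)$, and using
$\partial_N\psi\ge\frac12$, we get
\begin{equation}\label{cacc}
\int_{B_4}\omega(v)|z|^2\le\int_{B_8}\omega(\psi)|D\zeta|^2\le C .
\end{equation}

\step{Second} We pass to the level sets. Let $Q=B'_2\times(-2,2)$, with
variables $(x',t)$, and let $\pi(x)=(x',v(x))$ for $x\in B'_2\times(-3,3)$.
Functions on $Q$ are extended by zero. For every bounded Borel function $Y$ on
$Q$ we have $\int Y(\pi)\partial_Nv\,dx=\int_QY$. Since
$1\le2\partial_Nv+\theta^2|z|^2$, it follows that
\begin{equation}\label{push}
\int\omega(v)Y(\pi)\,dx\le2\int_Q\omega Y+C\theta^2\sup Y
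\qquad\text{if }Y\ge0 .
\end{equation}
Define on $Q$
\[
h(x',t)=-3+\big|\{x_N\in(-3,3):v(x',x_N)<t\}\big|,\qquad
\phi_k=\frac{h-t}\theta .
\]
Then $|\phi_k|\le1$. By Fubini's theorem,
$\int_Q\phi_kD\zeta=-\int\zeta(\pi)z\,dx$ for $\zeta\in C^1_c(Q)$. In other
words, $D\phi_k$ is the image of the measure $z\,dx$ under $\pi$. By
\eqref{cacc}, \eqref{push} and the Cauchy--Schwarz inequality,
\begin{equation}\label{bv}
\int_Q\omega\,Y\,|D\phi_k|\le
C\Big(\int_Q\omega Y^2+\theta^2\sup Y^2\Big)^{1/2}\qquad\text{if }Y\ge0 .
\end{equation}

The tensor $\omega(v)\big[\frac12(|Dv|^2+1)I-Dv\otimes Dv\big]$ is divergence
free. Testing it with $\zeta(\pi)e_N$ gives
\[
\int\omega(v)\,\partial_Nv\,\Big[-D'v\cdot D'\zeta(\pi)
+\frac{1-|Dv|^2}2\,\partial_t\zeta(\pi)\Big]dx=0 ,
\]
where $D'$ is the gradient in $x'$. We insert $Dv=e_N-\theta z$, and use
\eqref{cacc} and $\theta|z|\le C$. This gives
\begin{equation}\label{weak}
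\Big|\int_Q\omega\,D\zeta\cdot D\phi_k\Big|\le C\theta\sup|D\zeta| .
\end{equation}

\step{Third} We claim that there is a continuous function $\phi$ on $Q$, with
$|\phi|\le1$, such that
\begin{equation}\label{lim}
\int_Q\omega|\phi_k-\phi|\to0,\qquad
\|\phi(\cdot,0)\|_{C^2(B'_1)}\le C(N,\gamma).
\end{equation}

Let first $\gamma<3$. Then $\omega$ converges in $L^1(-2,2)$ to a multiple of
$|t|^{-2c}$. By \eqref{bv}, $\phi_k$ is bounded in $BV(Q)$, so it converges
a.e.\ to some $\phi$. Moreover $|D\phi_k|(\{|t|<\delta\})\le C/\omega(\delta)$,
so that $|D\phi|(\{t=0\})=0$. It follows from \eqref{bv} and \eqref{weak} that
$\int_Q|t|^{-2c}|D\phi|^2\le C$ and that $\dv(|t|^{-2c}D\phi)=0$ in $Q$. The
weight belongs to the Muckenhoupt class $A_2$. By \cite{FKS}, weak solutions are
continuous, and are locally bounded in terms of their weighted $L^2$ norm. By
difference quotients and Caccioppoli's inequality, the derivatives of $\phi$ in
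$x'$ of every order are again weak solutions, with controlled norms. This proves
\eqref{lim}.

Let now $\gamma\ge3$. Then $\omega\,dt$ converges to the Dirac mass at $0$. Fix
a cut-off function $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let
$\bar\phi_k(x')=\int\phi_k\chi\omega\,dt$. By \eqref{bv} this sequence is
bounded in $BV(B'_2)$, so it converges in $L^1$ to some $\phi=\phi(x')$. Since
$\omega$ is nonincreasing in $|t|$,
\[
\int_{Q\cap\{|t|<\delta\}}\omega\,|\phi_k-\phi_k(x',0^+)|
\le\delta\int_Q\omega|D\phi_k|\le C\delta .
\]
This gives the first part of \eqref{lim}. Take $\zeta=\zeta_0(x')\chi(t)$ in
\eqref{weak}. The term containing $\chi'$ tends to $0$ by \eqref{bv}. Hence
$\phi$ is harmonic in $B'_2$, and \eqref{lim} follows.

We deduce that in both cases, for every $\delta>0$,
\begin{equation}\label{bad}
\int_{\mathcal B_k}\omega(v)\,dx\to0,\qquad\text{where }
\mathcal B_k=\{x\in\pi^{-1}(Q):|w_k(x)-\phi(\pi(x))|\ge\delta\}.
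\end{equation}
Indeed, let $\mathcal N\ge1$ be the number of preimages under $\pi$. By the area
formula,
\[
\int_Q\omega(\mathcal N-1)
=\int_{\pi^{-1}(Q)}\omega(v)(|\partial_Nv|-\partial_Nv)\le C\theta^2 .
\]
If $\mathcal N(\pi(x))=1$, then $w_k(x)=\phi_k(\pi(x))$. So \eqref{bad} follows
from \eqref{push}, applied to the characteristic function of
$\{\mathcal N\ge2\}\cup\{|\phi_k-\phi|\ge\delta\}$.

\step{Fourth} We claim that
\begin{equation}\label{unif}
w_k(x_k)\to\phi(\bar x)\quad\text{whenever }
x_k\to\bar x=(\bar x',0),\ |\bar x'|<1 .
\end{equation}
By the symmetry $v\mapsto-v(x',-x_N)$, it suffices to exclude that
$w_k(x_k)\ge\phi(\bar x)+5\delta$ along a subsequence, for some
$\delta\in(0,\frac12)$. Choose $\rho\in(0,\frac12)$ such that
$|\phi-\phi(\bar x)|\le\delta$ on $Q_\rho=\{|x'-\bar x'|\le\rho,\ |t|\le\rho\}$.
Fix
\[
K=\frac{32}{\rho^2},\quad A=6NK,\quad L=\frac{4A}\rho,\quad
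\tau=\min\Big(\frac\rho4,\frac\delta{2A}\Big),\quad\rho_1=\sqrt{\delta/K}.
\]
In this step and the next, the constants may depend on $\delta$ and $\rho$.

Recall that $m(t)=\int_0^t\omega$. For $|\lambda|\le Lm(\tau)$ define
\[
q_\lambda(t)=
\begin{cases}
\max\big(\lambda-Lm(t),\,-A(2-t)\omega(t)\big)&\text{if }0\le t\le1,\\
\min\big(\lambda-Lm(t),\,A(2+t)\omega(t)\big)&\text{if }-1\le t\le0 .
\end{cases}
\]
We call $\lambda-Lm$ the inner branch, and the other two the outer branches. On
the inner branch $q_\lambda'=-L\omega$. On the outer branches
$q_\lambda'\ge A\omega$. So there is at most one change of branch on each side
of $0$. Since $\omega$ is nonincreasing in $|t|$, we have
$\lambda-Lm(t)\le L(\tau-t)\omega(t)$ for $t\ge0$, and symmetrically for
$t\le0$. It follows that
\[
|q_\lambda|\le2A\omega,\qquad tq_\lambda(t)\le0\ \text{ for }|t|\ge\tau,\qquad
|q_\lambda|\ge A\omega\ \text{ for }|t|\ge\rho/2 .
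\]
Define $\Psi_\lambda(t)=t+\theta\chi_\lambda(t)$ by $\Psi_\lambda(0)=0$ and
$\Psi_\lambda'=(1+\theta q_\lambda/\omega)^{-1/2}$. Then
$\chi_\lambda'=-(1+O(\theta))\,q_\lambda/(2\omega)$. For large $k$ this gives
\[
|\chi_\lambda'|\le2A,\qquad\chi_\lambda\ge-2A\tau\ge-\delta,\qquad
\chi_\lambda(\pm\rho)\ge-\delta+A\rho/6\ge3 .
\]

Let $R=1/(K\theta)$ and
$\mathcal Y=\overline{B'_{\rho_1}(\bar x')}\times[R,R+1]$. For $y\in\mathcal Y$
we minimize over $\pi^{-1}(Q_\rho)$ the function
\[
\Psi_\lambda(v(x))+|x-y|=y_N+\theta\Big[-w_k(x)+\chi_\lambda(v(x))
+\frac K2|x'-y'|^2+O(\theta)\Big].
\]
For large $k$, the bracket at $x_k$ is at most $-w_k(x_k)+\delta\le\frac32$.
Where $|v|=\rho$ or $|x'-\bar x'|=\rho$, it is at least $2-O(\theta)$. Hence
every minimum point $x$ is interior, and it satisfies
\[
w_k(x)\ge w_k(x_k)-3\delta\ge\phi(\pi(x))+\delta .
\]
Thus all the minimum points belong to $\mathcal B_k$.

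\step{Fifth} We measure the set of these points. At a minimum point let
$r=|x-y|$, $\nu=(y-x)/r$ and $\Pi=I-\nu\otimes\nu$. Then
\[
\Psi_\lambda'(v)Dv=\nu,\qquad
X:=\Psi_\lambda'D^2v+\Psi_\lambda''Dv\otimes Dv+\frac\Pi r\ge0 .
\]
At a change of branch, the last inequality holds with both one-sided values of
$\Psi_\lambda''$, because a quadratic form which is nonnegative on a half-space
is nonnegative. From \eqref{eqv} and $|Dv|^2=1+\theta q_\lambda/\omega$ we
compute
\[
\tr X=-\frac{\theta\,\Psi_\lambda'\,q_\lambda'}{2\omega}+\frac{N-1}r .
\]
On an outer branch this is at most $-\theta A/3+2(N-1)K\theta<0$, which is
impossible. So $v(x)$ lies strictly inside the inner branch, and
$0\le\det X\le C\theta^N$. Moreover $(y,\lambda)=T(x,r)$, where
\[
T(x,r)=\Big(x+r\frac{Dv}{|Dv|},\ \Lambda(x)\Big),\qquad
\Lambda=\frac{\omega(v)(|Dv|^2-1)}\theta+Lm(v).
\]
The map $T$ is smooth where $Dv\ne0$. At a minimum point we have
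$\partial_rT=(\nu,0)$ and
\[
\Pi\Big(I+rD\frac{Dv}{|Dv|}\Big)=r\,\Pi X,\qquad
D\Lambda=\frac2\theta\,\omega(v)|Dv|^2X\nu .
\]
For the last identity one differentiates
$\omega\big((\Psi_\lambda')^{-2}-1\big)=\theta(\lambda-Lm)$ in $t$. Since
$r\le C/\theta$, we obtain
\[
|\det DT|=\frac2\theta\,r^{N-1}\omega(v)|Dv|^2\det X\le C\omega(v).
\]
The pairs $(x,r)$ obtained in this way form a compact subset of
$\mathcal B_k\times[R-2,R+3]$. Its image under $T$ is
$\mathcal Y\times[-Lm(\tau),Lm(\tau)]$. The area formula gives
\[
2Lm(\tau)\,|\mathcal Y|\le C\int_{\mathcal B_k}\omega(v)\,dx .
\]
By concavity $m(\tau)\ge\tau m(1)=\tau/2$. This contradicts \eqref{bad}, and
\eqref{unif} is proved.

\step{Sixth} By \eqref{eqv} we have $\Delta w_k=\beta(v)(e_N+Dv)\cdot Dw_k$. By
\eqref{lip} and interior estimates, $w_k$ converges locally in $C^1$ away from
$\{x_N=0\}$. Together with \eqref{unif}, this shows that $w_k$ converges locally
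uniformly in $B'_1\times(-1,1)$ to a continuous function $w$. It satisfies
$|w|\le1$, $w(\cdot,0)=\phi(\cdot,0)$, $w(0)=0$ and
\[
\Delta w-\frac{2c}{x_N}\partial_Nw=0\quad\text{for }x_N\ne0 .
\]
The function $|x'|^2+\frac{2N}c|x_N|^{1+c}$ is a strict supersolution of this
equation for $0<|x_N|<1$. Let $l=D'\phi(0)$. By \eqref{lim} and the maximum
principle in each half of $B'_{1/2}\times(-\frac12,\frac12)$, we get
\[
|w-l\cdot x'|\le C_0|x|^{1+c}\quad\text{in }B_{1/2},
\qquad C_0=C_0(N,\gamma).
\]
We choose $\eta$ such that $C_0(8\eta)^{1+c}\le\frac12\eta^{1+\alpha}$. For
large $k$ the conclusion of the proposition then holds with
$e'=(-\theta l,1)/|(-\theta l,1)|$, a contradiction.
\end{proof}

\subsection{Flat points}

Let $\theta_1\le\theta_0/2$ be a small constant depending on $N$ and $\gamma$. A
zero $x_0$ of a continuous function $v$ is \emph{flat} if
$|v-(x-x_0)\cdot e|<\theta_1r$ on $\overline{B_{16r}(x_0)}$, for some $r>0$ and
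some unit vector $e$. This notion is scale invariant. If $v^j\to v$ locally
uniformly, and if zeros $x_j$ of $v^j$ converge to a flat zero of $v$, then
$x_j$ is flat for large $j$.

\begin{lemma}\label{flatreg}
Let $v$ be the locally uniform limit of $\eps_n$-minimizers $v_n$, with
$\eps_n\to0$. Then property {\rm ii)} of Theorem~\ref{reg} holds for the zero
sets of $v$ and $v_n$ near every flat zero of $v$.
\end{lemma}

\begin{proof}
We may assume that $x_0=0$, $r=1$ and $e=e_N$. Let $n$ be large, and let $j_n$
be the first integer $j$ with $\eps_n\eta^{-aj}>\eps_0$. Let $y\in B_8$ be a
zero of $v_n$. Iterating Proposition~\ref{flat}, we find unit vectors $e_j(y)$,
with $e_0(y)=e_N$, such that
\begin{equation}\label{iter}
|v_n-(x-y)\cdot e_j(y)|\le2\theta_1\eta^{j(1+\alpha)}\quad
\text{in }B_{8\eta^j}(y),\qquad0\le j\le j_n .
\end{equation}
At the last scale the rescaled parameter lies in $[\eps_0,1]$, so that $\beta$
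is bounded. By \eqref{lip}, the difference in \eqref{iter} then solves, after
rescaling, a linear equation with bounded drift, as in the sixth step above.
Hence $Dv_n-e_{j_n}(y)$ is bounded by $C\theta_1\eta^{j_n\alpha}$ in
$B_{4\eta^{j_n}}(y)$, and its $C^{0,\alpha}$ seminorm there is at most
$C\theta_1$.

By \eqref{iter} we have $|e_{j+1}(y)-e_j(y)|\le C\theta_1\eta^{j\alpha}$. The
same bound holds for $|e_j(y)-e_j(\tilde y)|$ when $\tilde y$ is a zero with
$|y-\tilde y|\le\eta^j$. Therefore, on the zero set of $v_n$ in $B_8$,
\[
|Dv_n-e_N|\le C\theta_1,\qquad
|Dv_n(y)-Dv_n(\tilde y)|\le C\theta_1|y-\tilde y|^\alpha .
\]
If $\theta_1$ is small, $\partial_Nv_n>0$ at every zero. So the zero set of
$v_n$ in $B'_4\times(-1,1)$ is a graph, bounded in $C^{1,\alpha}$.

Let $S$ be the $C^1$ limit of a subsequence of these graphs. At the points of
$S$, the function $v$ satisfies \eqref{iter} for all $j$. Applying this at the
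point of $S$ closest to $x$, we get $|v(x)|\ge\frac12\dist(x,S)$ for
$x\in B_{1/2}$, with opposite signs on the two sides of $S$. Thus $S$ is the
zero set of $v$ in $B_{1/2}$, and the whole sequence converges there.
\end{proof}

\subsection{End of the proof}

Let $v=U_0^{-1}(u)$. By \eqref{lip}, $v$ is locally Lipschitz, so that
$u\in C^{0,a}_{\rm loc}(\Omega)$, and locally $|Dv|^2\le1+C|v|^{2c}$. At a zero
$x_0$, the functions $v(x_0+rx)/r$ therefore converge along subsequences
$r\to0$ to $1$-Lipschitz functions, which we call blow-ups. Where they do not
vanish, $v$ and its blow-ups satisfy
\begin{equation}\label{eq0}
v\,\Delta v=c\,(|Dv|^2-1).
\end{equation}
Let $\Sigma$ be the set of zeros of $v$ which are not flat. It is relatively
closed. By Lemma~\ref{flatreg} it only remains to estimate its dimension.

\step{First} Let $\gamma\ge3$. By Theorem~\ref{area} it suffices to show that
$x_0$ is flat when $Z$ is a smooth hypersurface near $x_0$ across which $u$
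changes sign. Let $e_N$ be the normal at $x_0$ pointing into $\{u>0\}$.

For $0<\mu<\sqrt{2c/N}$, the function $\psi=\mu(R^2-|x-y|^2)/(2R)$ satisfies
$\psi\Delta\psi>c(|D\psi|^2-1)$ in $B_R(y)$. If
$\overline{B_R(y)}\subset\{v>0\}$, then by \eqref{eq0} it cannot touch $v$ from
below. Increasing $\mu$ from $0$, we get $v\ge\mu_0\dist(\cdot,Z)$ in $\{v>0\}$
near $x_0$, for some $\mu_0>0$.

So a blow-up $v_\infty$ satisfies $\mu_0x_N\le v_\infty\le x_N$ for $x_N>0$. Let
$\mu_*=\inf_{x_N>0}v_\infty/x_N$. By horizontal translations, dilations and
compactness, we find a solution of \eqref{eq0} in $\{x_N>0\}$ which is touched
from below by $\mu_*x_N$ at the point $e_N$. There \eqref{eq0} gives
$0\le c(\mu_*^2-1)$. Hence $v_\infty=x_N$ for $x_N>0$, and likewise for $x_N<0$.
So $x_0$ is flat.

\step{Second} From now on $\gamma<3$. Let $\mathcal C$ be the class of
$1$-Lipschitz functions $v$ on $\R^N$, with $v(0)=0$, which are locally uniform
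limits of $\eps_k$-minimizers $v_k$ in $B_k$, with $\eps_k\to0$. By a diagonal
argument, $\mathcal C$ contains the blow-ups of $U_0^{-1}(u)$ and those of its
own elements. Write $u_k=U_{\eps_k}(v_k)$. Since \eqref{inf} fails,
Proposition~\ref{upper} with $J$ fixed and a scaling give, for $v\in\mathcal C$,
\begin{equation}\label{growth}
\limsup_k\int_{B_R}\Big(\frac12|Du_k|^2+W^{\eps_k}(u_k)\Big)\le CR^{N-2c}
\qquad\forall R>0 .
\end{equation}
In particular $\{v=0\}$ has measure zero, by Fatou's lemma.

We claim that every blow-up, of $U_0^{-1}(u)$ or of an element of $\mathcal C$,
is homogeneous of degree one. We use a formula of the type introduced by
G.S.~Weiss \cite{We}. Let $v$ be the function in question, let $u=U_0(v)$, and
let the zero be the origin. For $u_{k,r}(x)=r^{-a}u_k(rx)$ set
\[
\mathcal W_k(r)=\int_{B_1}\Big(\frac12|Du_{k,r}|^2
+W^{\eps_kr^{-a}}(u_{k,r})\Big)-\frac a2\int_{\partial B_1}u_{k,r}^2 .
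\]
We differentiate, and use the equation and the fact that $W^\eps$ decreases with
$\eps$. This gives
\[
\mathcal W_k'(r)\ge\frac1r\int_{\partial B_1}(x\cdot Du_{k,r}-au_{k,r})^2 .
\]
For a fixed small $r_0$, $\mathcal W_k(r_0)$ is bounded above by
Proposition~\ref{upper}. Since $v$ is Lipschitz and $v(0)=0$, we have
$\liminf_k\mathcal W_k(r)\ge-C$ with $C$ independent of $r$. By weak lower
semicontinuity in $H^1$,
\[
\int_{B_{r_0}}|x|^{-N-2a}(x\cdot Du-au)^2dx<+\infty .
\]
This integral is scale invariant, and the claim follows.

\step{Third} Let $v\in\mathcal C$ be homogeneous of degree one and invariant
under translations in $N-2$ independent directions. We claim that $v=x\cdot e$
for a unit vector $e$.

The second variation at $u_k$ is nonnegative. Testing it with $|Du_k|\zeta$
gives the inequality of P.~Sternberg and K.~Zumbrun \cite{StZ}:
\[
\int_{\{Du_k\ne0\}}|Du_k|^2\Big|D\frac{Du_k}{|Du_k|}\Big|^2\zeta^2
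\le\int|Du_k|^2|D\zeta|^2\qquad\forall\zeta\in C_c^\infty(B_k).
\]
In $\{v\ne0\}$, the functions $u_k$ converge smoothly to $u=U_0(v)$, and
$Du\ne0$ by homogeneity. Let $\nu=Du/|Du|$. By Fatou's lemma and \eqref{growth},
\[
\int_{B_R\cap\{v\ne0\}}|Du|^2|D\nu|^2\le CR^{N-2-2c}.
\]
By translation invariance, the left-hand side either vanishes or grows at least
like $R^{N-2}$. Hence $\nu$ is constant in each component of $\{v\ne0\}$. By
homogeneity $v$ is linear in that component, which is therefore a half-space,
and $|Dv|=1$ by \eqref{eq0}. Since $\{v=0\}$ has measure zero, after a rotation
$v=x_N$ or $v=\pm|x_N|$.

Suppose that $v=|x_N|$; the other sign is symmetric. Compare $v_k$ in $B_2$ with
$\max(v_k,\psi)$, where $\psi=(1-|x|^2)/4$. By the coarea formula,
$\omega_{\eps_k}(\psi)\to\omega_0(\psi)$ in $L^1(B_2)$. With
$A=\{|x_N|<\psi\}$, Fatou's lemma gives
\[
2\int_A\omega_0(x_N)\le\int_A\omega_0(\psi)(1+|D\psi|^2)
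\le\frac54\int_A\omega_0(x_N)<+\infty,
\]
which is absurd. This proves the claim.

\step{Fourth} We conclude by Federer's dimension reduction
\cite[Appendix~A]{Si}. Suppose that $\mathcal H^s(\Sigma)>0$ for some $s\ge0$
with $s>N-3$. Take a blow-up at a point where $\Sigma$ has positive upper
$\mathcal H^s_\infty$ density. Limits of non-flat zeros are non-flat. So, by the
second step, we obtain a homogeneous element of $\mathcal C$ whose non-flat set
has positive $\mathcal H^s$ measure.

As long as its subspace of invariant directions has dimension less than $s$, we
repeat this at a density point outside that subspace. Each time we gain one
invariant direction. We end with a homogeneous element of $\mathcal C$ which is
invariant in at least $N-2$ directions and has a non-flat zero. This contradicts
the third step. Theorem~\ref{reg} is proved. \qed

\end{document}
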